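# Faithfully flat maps of Noetherian rings need not be descendable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct faithfully flat maps between excellent regular Noetherian domains that are not descendable. One is an ind-étale endomorphism of Nagata's infinite-dimensional ring. In another, the target is a localization of a polynomial ring in one variable over the source. We also answer a question of Mathew: $A\to\prod_{\mathfrak p}A_{\mathfrak p}$ need not be descendable when $A$ is Noetherian. The examples come from exact computations of descendability exponents. In particular, for every $d$-dimensional local ring essentially of finite type over a field of cardinality $\aleph_\lambda$, the henselization and the completion have exponent $\min(d,\lambda+1)$.

## 1. Introduction

Rings are commutative and nonzero, and we work in ZFC. For a ring map $R\to B$, let $\epsilon\colon I\to R$ be its fibre in the derived category $\mathbf D(R)$. The *descendability exponent* is
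$$e_R(B)=\sup\{n\ge 0:\ \epsilon^{\otimes n}\ne0\}.$$
The map is *descendable* in the sense of Mathew [M1] if and only if $e_R(B)<\infty$. This normalization is Zelich's [Z2]. The index of Bhatt–Scholze [BS, §11] is $e_R(B)+1$.

### Previously known results

If $B$ is faithfully flat over $R$, then
$$e_R(B)\le\dim R\ \text{ if $R$ is Noetherian},\qquad e_R(B)\le\lambda+1\ \text{ if }|R|\le\aleph_\lambda,\ \lambda<\omega. \tag{1}$$
Indeed, $\epsilon^{\otimes n}$ lies in $\operatorname{Ext}^n_R((B/R)^{\otimes n},R)$. Flat modules have projective dimension at most $\dim R$ in the first case [RG, II, 3.2.7] and at most $\lambda+1$ in the second [GJ, 7.10]. These consequences appear in [M1] and [M2, Theorem 3.13], where the Noetherian case is credited to Iyengar.

Aoki [Ao] and Zelich [Z1, Z2] found the first non-descendable faithfully flat maps; see also [Z3, Chapter 2]. The examples of [Ao] and [Z2] have the least possible cardinality, $\aleph_\omega$. None of these examples has Noetherian source.

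For finite $n$, Zelich [Z2, Theorem 1.2] obtains exponent $n$ with rings of cardinality $\aleph_{n-1}$ and a source of dimension $n$. That source has infinitely many idempotents. For $p$-Boolean rings he obtains exponent $n$ in cardinality $\min(\beth_{n-1},2^{\aleph_{n-1}})$, while Aoki obtains exponent at least $n$ in cardinality $\aleph_{2n-1}$.

To my knowledge, the following have remained open.

* Is every faithfully flat map of Noetherian rings descendable?
* Is $A\to\prod_{\mathfrak p}A_{\mathfrak p}$ descendable for every Noetherian $A$? Mathew raises this in [M2, §3, after Theorem 3.13].
* Can the $p$-Boolean bound be lowered to $\aleph_{n-1}$ in ZFC [Z2, §1]?

### New results

Let $k$ be a field. Let $X$ be the disjoint union of the blocks of variables $X_n=\{y_n,x_{n,1},\dots,x_{n,n}\}$ for $n\ge1$. Put
$$K_n=k(X\setminus X_n),\qquad N_n=K_n[X_n]_{(X_n)},\qquad A_n=(1+y_nK_n[X_n])^{-1}K_n[X_n].$$
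Obtain $N$ from $k[X]$ by inverting the polynomials that are units in every $N_n$. Obtain $A$ in the same way from the $A_n$. Thus $N$ is Nagata's example [Na, Appendix, Example 1].

For any ring $R$, let $R(z)$ be the localization of $R[z]$ at the polynomials whose coefficients generate the unit ideal. It is faithfully flat over $R$.

**Theorem A.** *The rings $N$, $A$ and $A(z)$ are excellent regular Noetherian unique factorization domains of cardinality $\max(|k|,\aleph_0)$. Each of the following maps is faithfully flat, and is descendable if and only if $|k|<\aleph_\omega$:*

1. *the ind-étale $k$-algebra map $N\to N$ sending every variable $x$ to $x+x^2$;*
2. *the essentially smooth map $A\to A(z)$;*
3. *the map $A\to\prod_{\mathfrak p\in\operatorname{Spec}A}A_{\mathfrak p}$.*

Taking $|k|=\aleph_\omega$ answers the first two questions negatively, with a base ring of the least cardinality allowed by (1). The map in (2) is essentially of finite type. By contrast, a finitely presented faithfully flat map has exponent at most $1$, because its cokernel is a countably presented flat module.

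Define $\lambda$ by $\max(|k|,\aleph_0)=\aleph_\lambda$ if $|k|<\aleph_\omega$, and put $\lambda=\infty$ otherwise.

**Theorem B.** *Let $R$ be a $k$-algebra of Krull dimension $d$.*

1. *If $R$ is local and essentially of finite type, then $e_R(R^h)=e_R(\widehat R)=\min(d,\lambda+1)$.*
2. *If $R$ is of finite type, then $e_R(\prod_{\mathfrak p}R_{\mathfrak p})=\min(d,\lambda+1)$.*
3. *If $R$ is of finite type and $\lambda\ge2d-1$, then $e_R(R(z))=d$.*

So the bounds (1) are attained over *every* ring in parts (1) and (2). In particular, exponent $n$ occurs for an ind-étale map between regular local rings of dimension $n$ and cardinality $\aleph_{n-1}$. Also, $\mathbb C[x,y,z]_{(x,y,z)}\to\mathbb C[[x,y,z]]$ has exponent $2$ if the continuum hypothesis holds, and $3$ otherwise.

Theorem 4.2 gives a version of (1) that includes mixed characteristic. We do not claim that the threshold in (3) is optimal.

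The third question has a short positive answer.

**Theorem C.** *For every prime $p$ and every $n\ge1$, there is a module-finite faithfully flat map of exponent exactly $n$ between $p$-Boolean rings of cardinality $\aleph_{n-1}$.*

The strategy of multiplying degree-one classes and detecting the product by infinite combinatorics comes from [Z1, Z2, Ao]. So do the congruences modulo $x-a$ in §3. The number $\min(d,\lambda+1)$ is familiar from work of Osofsky [Os] and Gruson [Gr] on projective dimension. The main new ingredients are the classes killed by $R(z)$ and by $R^h$, and the proofs that their products do not vanish.

## 2. Linear systems

**Lemma 2.1.** *Let $B$ be a flat $R$-algebra.*

(a) *If there is an $R$-algebra map $B\to C$, then $e_R(B)\le e_R(C)$.*

(b) *For any $R\to R'$ we have $e_{R'}(B\otimes_RR')\le e_R(B)$. Equality holds if $R\to R'$ has an $R$-linear retraction.*

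*Proof.* In (a), the map $\epsilon$ for $B$ factors through the one for $C$. In (b), $\epsilon$ commutes with base change. By adjunction, $\epsilon^{\otimes n}\otimes^{\mathbf L}R'$ vanishes if and only if the composite $I^{\otimes n}\to R\to R'$ does. ∎

A *system* $\mathcal E$ over $R$ is a family of equations
$$\sum_{v\in V}m_{j,v}T_v=r_j\qquad(j\in J)$$
with $m_{j,v},r_j\in R$, each having finitely many nonzero coefficients. A congruence modulo an element counts as an equation with one additional unknown. For $c\in R$, the system $c\,\mathcal E$ is obtained by multiplying the right-hand sides by $c$.

The *product* $\mathcal E_1\otimes\dots\otimes\mathcal E_n$ has one equation for each $j\in J_1\times\dots\times J_n$:
$$\sum_{i=1}^n\ \sum_{v\in V_i}m^i_{j_i,v}\,T^i_v(j_{\ne i})=\prod_{i=1}^n r^i_{j_i}.$$
Here $j_{\ne i}$ is $j$ with its $i$th entry omitted. Thus the unknowns of the $i$th system may depend on the equation indices of all the other systems. If $\mathcal E'$ is solvable, so is $\mathcal E\otimes\mathcal E'$: multiply a solution by each right-hand side of $\mathcal E$, and set the remaining unknowns to zero.

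The next lemma is a form of the criterion used in [Z1, Z2].

**Lemma 2.2.** *If $\mathcal E_1,\dots,\mathcal E_n$ are systems over $R$, each solvable in $B$, and their product is not solvable in $R$, then $e_R(B)\ge n$.*

*Proof.* The coefficients of $\mathcal E_i$ define a complex $C_i=[R^{(J_i)}\to R^{(V_i)}]$ in cohomological degrees $0,1$. The right-hand sides define a chain map $\eta_i\colon C_i\to R$. A solution in $B$ is a null-homotopy of $C_i\to R\to B$, so $\eta_i$ factors through $\epsilon$.

If $\epsilon^{\otimes n}=0$, then $\eta_1\otimes\dots\otimes\eta_n=0$ in $\mathbf D(R)$. Its source is a bounded complex of free modules, so it is null-homotopic. A null-homotopy is exactly a solution of the product system. ∎

We will use the following observation repeatedly.

**Transfer.** If a system $\mathcal E$ over $P$ is solvable in a $P$-algebra $R$, and $\pi\colon R\to P$ is $P$-linear, then $\pi(1)\mathcal E$ is solvable in $P$. If $P\subset R$ is a finite extension of domains, such a $\pi$ exists with $\pi(1)\ne0$: choose a functional over the fraction field and clear denominators.

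We also need the classical free-set argument of Kuratowski [Ku].

**Lemma 2.3.** *Let $n\ge1$, $\delta\in\{0,1\}$ and $|S|\ge\aleph_{n-1+\delta}$. For $1\le i\le n$, let $F_i$ assign to each element of $S^{n-1}$ a subset of $S$ of cardinality less than $\aleph_\delta$. Then there are distinct $a_1,\dots,a_n\in S$ with $a_i\notin F_i(a_{\ne i})$ for all $i$.*

*Proof.* Take disjoint subsets $S_i\subset S$ with $|S_i|=\aleph_{i-1+\delta}$. Choose $a_n,\dots,a_1$ in that order. At stage $i$, the union of the sets $F_i(s_1,\dots,s_{i-1},a_{i+1},\dots,a_n)$ over all $s_l\in S_l$ has cardinality less than $|S_i|$. Choose $a_i\in S_i$ outside it. ∎

## 3. Algebras of finite type

If $J$ is a proper ideal of a Noetherian ring $R$, then
$$\Big(\prod_{\mathfrak p}R_{\mathfrak p}\Big)\otimes_RR/J=\prod_{\mathfrak p\supset J}(R/J)_{\mathfrak p},\qquad R(z)\otimes_RR/J=(R/J)(z). \tag{2}$$
Also, $\prod R_{\mathfrak p}$ is faithfully flat over $R$. By (1), (2) and Lemma 2.1(b), parts (2) and (3) of Theorem B follow by applying the next proposition to a quotient domain of suitable dimension.

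**Proposition 3.1.** *Let $R$ be a domain of finite type over $k$, of dimension $n\ge1$.*

(a) *If $\lambda\ge n-1$, then $e_R(\prod R_{\mathfrak p})\ge n$.*

(b) *If $\lambda\ge2n-1$, then $e_R(R(z))\ge n$.*

*Proof.* First consider (a) with $n=1$. If the exponent were $0$, there would be an $R$-linear retraction $\pi$ from $B=\prod R_{\mathfrak p}$ to $R$. Let $b\in B$ be the idempotent supported at one maximal ideal $\mathfrak m$. Then $1-b\in\mathfrak mB$, so $\pi(b)\ne0$. But $b\in\mathfrak nB$ for every other maximal ideal $\mathfrak n$. So $\pi(b)$ lies in infinitely many maximal ideals, which is impossible.

In all other cases $k$ is uncountable. Choose a Noether normalization $k[x_1,\dots,x_n]\subset R$ and a $k[x]$-linear map $\pi\colon R\to k[x]$ with $c=\pi(1)\neq 0$. After translating the $x_i$ and scaling $\pi$, we may assume $c(0)=1$.

Let $k_0\subset k$ be a countable subfield containing the coefficients of $c$. Let $S$ be a transcendence basis of $k/k_0$, so $|S|=|k|$. Put $P=k_0(S)[x]$. Composing $\pi$ with a $k_0(S)$-linear retraction $k\to k_0(S)$, applied to coefficients, gives a $P$-linear map $R\to P$ sending $1$ to $c$.

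By Lemma 2.2 and transfer, it suffices to find systems $\mathcal E_i$ over $P$ that are solvable in the given $R$-algebra, such that $c(\mathcal E_1\otimes\dots\otimes\mathcal E_n)$ is not solvable in $P$.

**(a)** Take
$$\mathcal E_i:\qquad T\equiv a^{-1}\pmod{x_i-a}\qquad(a\in S).$$
A prime of $R$ contains $x_i-a$ for at most one $a$. Hence $\mathcal E_i$ is solvable in each $R_{\mathfrak p}$, and so in their product.

A solution of $c\bigotimes\mathcal E_i$ in $P$ gives elements $h_i(a_{\ne i})\in P$ with
$$\sum_i h_i(a_{\ne i})\equiv \frac{c}{a_1\cdots a_n}\pmod{(x_1-a_1,\dots,x_n-a_n)}.$$
Each $h_i(a_{\ne i})$ involves finitely many elements of $S$. Lemma 2.3 gives distinct $a_1,\dots,a_n$ such that $h_i(a_{\ne i})$ does not involve $a_i$. Put $L=k_0(S\setminus\{a_1,\dots,a_n\})$. Substituting $x=a$ gives
$$\frac{c(a)}{a_1\cdots a_n}\in\sum_iL(a_{\ne i})[a_i].$$
Expand in $L((a_1))\cdots((a_n))$. Elements of the $i$th summand contain no negative power of $a_i$, so their coefficient of $(a_1\cdots a_n)^{-1}$ is $0$. On the left this coefficient is $1$, a contradiction.

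**(b)** Take unknowns $p_a,q_b$ for $a,b\in S$, and the system
$$\mathcal E_i:\qquad (x_i+a)p_a+(x_i+b)q_b\equiv1\pmod{(x_i+a)(x_i+b)-1}\qquad((a,b)\in S^2).$$
It is solved in $R(z)$ by
$$p_a=\frac1{a-z},\qquad q_b=\frac{z+x_i}{(z+x_i)(x_i+b)-1}.$$
Indeed, the coefficients of each denominator generate the unit ideal, and
$$(x_i+a)p_a+(x_i+b)q_b-1=\big((x_i+a)(x_i+b)-1\big)p_aq_b.$$

Suppose that $c\bigotimes\mathcal E_i$ is solvable in $P$. For each $(a_1,b_1,\dots,a_n,b_n)\in S^{2n}$ we obtain
$$c\equiv\sum_i\big((x_i+a_i)p_i+(x_i+b_i)q_i\big)$$
modulo the $n$ elements $(x_i+a_i)(x_i+b_i)-1$. Here $p_i\in P$ is a function of the entries other than $b_i$, and $q_i\in P$ is a function of the entries other than $a_i$. By Lemma 2.3 we can choose the $2n$ entries distinct, with
$$p_i\in k_0(S\setminus\{b_i\})[x],\qquad q_i\in k_0(S\setminus\{a_i\})[x].$$

Let $L$ be generated over $k_0$ by the remaining elements of $S$, and let $\xi_1,\dots,\xi_n$ be new variables. The $2n$ elements $\xi_i-x_i$ and $\xi_i^{-1}-x_i$ are algebraically independent over $L$, because $L(x,\xi)$ is algebraic over the field they generate. So there is an $L[x]$-algebra map
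$$P\to L(x,\xi),\qquad a_i\mapsto\xi_i-x_i,\quad b_i\mapsto\xi_i^{-1}-x_i.$$
It kills the moduli. Writing $L_i=L(x_j,\xi_j:j\ne i)$, we get
$$c\in\sum_{i=1}^n\Big(\xi_i\,L_i(\xi_i-x_i)[x_i]+\xi_i^{-1}L_i(\xi_i^{-1}-x_i)[x_i]\Big). \tag{3}$$

We show by induction on $n$ that (3) forces $c(0)=0$ for any $c\in L[x]$. The case $n=0$ is trivial. For a field $E$, let
$$\tau_E\colon E(x_n,\xi_n)\subset E((\xi_n))((x_n^{-1}))\longrightarrow E$$
take the coefficient of $\xi_n^0x_n^0$. This map is $E$-linear and compatible with extensions of $E$.

A nonzero element of $E[\xi_n-x_n]$, viewed as a polynomial in $x_n$, has leading coefficient in $E^\times$. It is therefore a unit in $E[\xi_n]((x_n^{-1}))$. Hence $\tau_E$ kills $\xi_nE(\xi_n-x_n)[x_n]$. The same argument with $E[\xi_n^{-1}]((x_n^{-1}))$ shows that it kills $\xi_n^{-1}E(\xi_n^{-1}-x_n)[x_n]$.

Apply $\tau_{L_n}$ to (3). It kills the $n$th summand and sends $c$ to $c(x_1,\dots,x_{n-1},0)$. For $i<n$ and either sign, we have $L_i(\xi_i^{\pm1}-x_i)=E(x_n,\xi_n)$, where
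$$E=L(x_j,\xi_j:j\ne i,n)(\xi_i^{\pm1}-x_i)\subset L_n.$$
So $\tau_{L_n}$ sends the corresponding term of (3) into $\xi_i^{\pm1}E[x_i]$. We obtain (3) in $n-1$ variables, which completes the induction. This contradicts $c(0)=1$. ∎

## 4. Henselization

For a Noetherian local ring $(P,\mathfrak m)$ and a set $S$ of indeterminates, put $P(S)=P[S]_{\mathfrak mP[S]}$. This is a Noetherian local ring, flat over $P$, with maximal ideal $\mathfrak mP(S)$ [Bo]. It has the same dimension as $P$ and is regular if $P$ is. Moreover $P(S\sqcup S')=P(S)(S')$.

Let $g(Z)=\sum_m\gamma_mZ^m\in\mathbb Z[[Z]]$ be the solution of $g^2+g=Z$ with $g(0)=0$. Given elements $y,x_1,\dots,x_n,t_0,\dots,t_n$ of a ring $R$ and a subset $S^\circ\subset R$, put
$$w=y-x_1-\dots-x_n,\qquad Y=t_0yw,\qquad f_{i,a}=t_ix_i-ay-a^2y^2.$$
Consider the systems
$$\begin{aligned}
\mathcal H_0&:\quad T_m-YT_{m+1}=\gamma_m&&(m\ge0),\\
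\mathcal H_i&:\quad T\equiv ay\pmod{f_{i,a}}&&(a\in S^\circ),\qquad 1\le i\le n.
\end{aligned}$$
If an element $u$ of an $R$-algebra satisfies $u^2+u=t_ix_i$, then
$$f_{i,a}=(u-ay)(1+u+ay). \tag{4}$$
So $T=u$ solves $\mathcal H_i$ provided that all the elements $1+u+ay$ are units.

*If $R$ is local and $y,x_1,\dots,x_n$ lie in its maximal ideal, then all these systems are solvable in $R^h$.* For $i\ge1$, use (4) with the root $u$ in the maximal ideal of $R^h$.

For $\mathcal H_0$, put $Z=U+U^2$, so that $U=g(Z)$ in $\mathbb Z[[U]]$. The polynomial $U-\sum_{l<m}\gamma_lZ^l$ is divisible by $U^m$. Hence
$$T_m=Z^{-m}\Big(U-\sum_{l<m}\gamma_lZ^l\Big)\in\mathbb Z[U,(1+U)^{-1}],$$
and $T_m-ZT_{m+1}=\gamma_m$. Now send $U$ to the root of $U^2+U=Y$ in the maximal ideal of $R^h$.

**Proposition 4.1.** *Let $n\ge0$, and let $P$ be a regular local ring with regular system of parameters $y,x_1,\dots,x_n$. Let $S$ be a set of indeterminates with $|S|\ge\aleph_n$. Choose distinct $t_0,\dots,t_n\in S$ and put $S^\circ=S\setminus\{t_0,\dots,t_n\}$. Then for every nonzero $c\in P$, the system $c(\mathcal H_0\otimes\dots\otimes\mathcal H_n)$ has no solution in $P(S)$.*

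*Proof.* A solution gives elements $r_m(a)$ and $h_{i,m}(a_{\ne i})$ of $P(S)$, for $m\ge0$ and $a\in(S^\circ)^n$, such that
$$c\gamma_m\prod_{i=1}^n(a_iy)\equiv r_m(a)-Yr_{m+1}(a)+\sum_{i=1}^nh_{i,m}(a_{\ne i})\pmod{(f_{1,a_1},\dots,f_{n,a_n})}. \tag{5}$$

**Step 1: a free tuple.** For fixed $i$ and $a_{\ne i}$, the elements $h_{i,m}(a_{\ne i})$ together involve only countably many variables. By Lemma 2.3 with $\delta=1$, fix distinct $a_1,\dots,a_n$ such that $h_{i,m}(a_{\ne i})\in P(S\setminus\{a_i\})$ for all $i$ and $m$. (For $n=0$ there is nothing to choose.)

Put $\Lambda=P(S\setminus\{a_1,\dots,a_n\})$, and let $\kappa$ be its residue field.

**Step 2: a Galois cover.** Let
$$D=\Lambda[u_1,\dots,u_n]/(u_i^2+u_i-t_ix_i:1\le i\le n).$$
We claim that $D$ and $D/wD$ are domains. They are free over the domains $\Lambda$ and $\Lambda/w\Lambda$, so it suffices to check their generic fibres.

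Let $F$ be the fraction field of $P$ or of $P/wP$, respectively. Each $x_i$ is nonzero in $F$, since $w,x_1,\dots,x_n$ is a regular system of parameters. Put $F'=F(S\setminus\{a_1,\dots,a_n,t_1,\dots,t_n\})$. The generic fibre is a localization of
$$F'[t_1,\dots,t_n,u_1,\dots,u_n]/(u_i^2+u_i-t_ix_i)\cong F'[u_1,\dots,u_n].$$
This proves the claim. It also shows that $K=\operatorname{Frac}D$ is a rational function field $K'(t_0)$ over a subfield $K'$ containing $P$.

Let $v$ be the valuation of the discrete valuation ring $D_{(w)}$. Then $v(Y)>0$. Let $\sigma_i$ be the $\Lambda$-automorphism of $D$ sending $u_i$ to $-1-u_i$ and fixing the other $u_j$. The $\sigma_i$ commute. They fix $w$, so they preserve $v$.

**Step 3: a blow-up.** Let $\mathfrak n=(\mathfrak m_\Lambda,u_1,\dots,u_n)\subset D$. The ring $D_{\mathfrak n}$ has dimension $n+1$ and residue field $\kappa$. Since $x_i=u_i(1+u_i)/t_i$, it is regular with parameters $y,u_1,\dots,u_n$. Put
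$$\alpha_i=u_i/y,\qquad C=D_{\mathfrak n}[\alpha_1,\dots,\alpha_n]\subset K.$$
This is a chart of the blow-up of the closed point. Thus $\mathfrak m_\Lambda C=yC$, and $C/yC=\kappa[\alpha_1,\dots,\alpha_n]$ is a polynomial ring.

Consequently $a_i\mapsto\alpha_i$ defines a $\Lambda$-algebra map
$$P(S)=\Lambda(a_1,\dots,a_n)\longrightarrow C_{(y)}.$$
It kills each $f_{i,a_i}$. Denote the images of the elements in (5) by $r_m$ and $h_{i,m}$. Then
$$c\gamma_m u_1\cdots u_n=r_m-Yr_{m+1}+\sum_ih_{i,m}\qquad\text{in }C_{(y)}. \tag{6}$$
By Step 1, $h_{i,m}$ is a quotient of two polynomials over $\Lambda$ in the $\alpha_j$ with $j\ne i$, whose denominator has nonzero reduction in $\kappa[\alpha_{\ne i}]$. In particular, $\sigma_i$ fixes $h_{i,m}$.

**Step 4: the numbers $v(r_m)$ are bounded below.** If $n=0$, then $C_{(y)}=D_{(w)}$ and this is clear. Assume $n\ge1$. The element
$$w'=w/y=1-\sum_i\alpha_i(1+u_i)/t_i\in C$$
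reduces modulo $y$ to the linear polynomial $\ell=1-\sum_i\alpha_i/t_i$. So $(y,w')$ is a prime of height two, and $O=C_{(y,w')}$ is a regular local ring with parameters $y,w'$.

The polynomial $\ell$ involves every $\alpha_i$, so it divides no nonzero element of $\kappa[\alpha_{\ne i}]$. Hence all $h_{i,m}$ lie in $O$. By (6),
$$r_m-Yr_{m+1}\in O.$$

Choose $0\ne q\in O$ with $qr_0\in O$, and put $s_m=qY^mr_m$. Then $s_m-s_{m+1}\in Y^mO$. So every $s_m$ lies in $O$, and $s_m\equiv s_l\pmod{Y^mO}$ for $l\ge m$.

On the other hand, $r_l\in C_{(y)}=O_{(y)}$ and $y$ divides $Y$. Therefore $s_l\in O\cap y^lO_{(y)}=y^lO$. By Krull's intersection theorem,
$$s_m\in\bigcap_{l\ge m}(Y^mO+y^lO)=Y^mO.$$
Thus $qr_m\in O$ for all $m$.

Finally, $y$ is a unit in the discrete valuation ring $O_{(w')}$, which is therefore a localization of $C[1/y]=D_{\mathfrak n}[1/y]$. So it is the local ring of $D$ at a height-one prime containing $w$. By Step 2 that prime is $wD$. Hence $O\subset D_{(w)}$, and $v(r_m)\ge-v(q)$ for all $m$.

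**Step 5: the contradiction.** The $\Lambda$-linear operator $\Delta=\prod_i(1-\sigma_i)$ on $K$ kills every $h_{i,m}$. It sends $u_1\cdots u_n$ to $\prod_i(1+2u_i)$, which is a unit of $D_{\mathfrak n}$. Put
$$\rho_m=\frac{\Delta(r_m)}{c\prod_i(1+2u_i)}\in K.$$
Equation (6) gives $\gamma_m=\rho_m-Y\rho_{m+1}$, and hence
$$\rho_0=\sum_{l<m}\gamma_lY^l+Y^m\rho_m.$$
The numbers $v(\rho_m)$ are bounded below, by Step 4 and the invariance of $v$. So $\rho_0=g(Y)$ in the $v$-adic completion of $K$. It follows that
$$\rho_0^2+\rho_0=t_0yw\qquad\text{in }K'(t_0).$$
The right side has a simple pole at $t_0=\infty$. Any pole of the left side has even order. This is a contradiction. ∎

**Theorem 4.2.** *Let $R_0$ be any Noetherian local ring of dimension at least $n+1$, and let $S$ be a set of indeterminates with $|S|\ge\aleph_n$. Then $R=R_0(S)$ satisfies $e_R(R^h)\ge n+1$.*

*Proof.* Choose a quotient domain $R_1$ of $\widehat{R_0}$ of dimension $n+1$. By prime avoidance, choose $y,x_1,\dots,x_n$ in the maximal ideal of $R_0$ mapping to a system of parameters of $R_1$. If $R_1$ has mixed characteristic $(0,p)$, take $y=p$.

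By Cohen's structure theorem [Mat, §29], $R_1$ is finite over a regular local subring $P$ with the same residue field and with regular system of parameters $y,x_1,\dots,x_n$. The ring $R_1\otimes_PP(S)$ is a localization of $R_1[S]$. It is finite over $P(S)$, and its quotient by $\mathfrak m_{R_1}$ is a field. So it is local and equals $R_1(S)$.

Choose $t_i$ and $S^\circ$ as in Proposition 4.1, and form $\mathcal H_0,\dots,\mathcal H_n$ over $R$. They are solvable in $R^h$. Over $R_1(S)$ they agree with the corresponding systems defined over $P(S)$.

If their product were solvable in $R$, it would be solvable in $R_1(S)$. Choose a $P$-linear map $\pi\colon R_1\to P$ with $c=\pi(1)\ne0$. Transfer along $\pi\otimes1$ then contradicts Proposition 4.1. Now apply Lemma 2.2. ∎

### Proof of Theorem B(1)

By (1) and Lemma 2.1(a),
$$e_R(R^h)\le e_R(\widehat R)\le\min(d,\lambda+1).$$
It remains to prove the lower bound when $d\ge1$.

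*Suppose that $k$ is uncountable.* Write $R=\Gamma_{\mathfrak p}$ with $\Gamma$ of finite type. Choose a countable subfield $k_0$ over which $\Gamma$ and $\mathfrak p$ are defined, say $\Gamma=\Gamma_0\otimes_{k_0}k$ and $\mathfrak p=\mathfrak p_0\otimes_{k_0}k$. Put $R_0=(\Gamma_0)_{\mathfrak p_0}$. Let $S$ be a transcendence basis of $k/k_0$, so $|S|=|k|$.

The ring $R'=R_0(S)\otimes_{k_0(S)}k$ is a localization of $\Gamma$, and it is integral and free over $R_0(S)$. Its closed fibre $R'/\mathfrak pR'$ is a domain integral over a field, hence a field. So $R'$ is local with maximal ideal $\mathfrak pR'$, and $R'=R$.

It follows that $\dim R_0=d$ and that $R_0(S)\to R$ has a linear retraction. There is an $R$-algebra map $R_0(S)^h\otimes_{R_0(S)}R\to R^h$. Lemma 2.1 and Theorem 4.2 give $e_R(R^h)\ge\min(d,\lambda+1)$.

*Suppose that $k$ is countable.* We must show that $R\to R^h$ has no $R$-linear retraction. Henselization commutes with quotients, so we may assume that $R$ is a one-dimensional domain.

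Since $R^h=R+\mathfrak m^jR^h$ for all $j$, the kernel of a retraction lies in $\bigcap_j\mathfrak m^jR^h=0$. So if a retraction exists, $R$ is henselian, and its normalization $V$ is a henselian discrete valuation ring.

The fraction field of $V$ is finitely generated and transcendental over $k$, so it has another normalized discrete valuation $v'$. By weak approximation, choose $f\in\mathfrak m_V$ with $v'(f)=-1$. Hensel's lemma gives a root of $T^2+T=f$. This is impossible because $v'(f)$ is negative and odd. ∎

## 5. Proof of Theorem A

The following lemma is a variant of Nagata's argument.

**Lemma 5.1.** *Let $(G,G_n)$ be $(N,N_n)$ or $(A,A_n)$. Every proper ideal of $G$ remains proper in some $G_n$. The ring $G$ is an excellent regular Noetherian unique factorization domain, and $G/y_nG=G_n/y_nG_n$.*

*Proof.* Each $G_n$ is a localization of $k[X]$, and hence of $G$. The element $y_n$ lies in the Jacobson radical of $G_n$. A nonzero polynomial not involving $X_n$ is a unit in $G_n$.

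Let $J\subset G$ be an ideal with $JG_n=G_n$ for all $n$. Choose a nonzero $f\in J\cap k[X]$, involving only $X_1,\dots,X_m$, where $m\ge1$. For $n\le m$, choose $f_n\in J\cap k[X]$ that is a unit in $G_n$. Choose $M\ge m$ such that these $f_n$ involve only $X_1,\dots,X_M$. Put
$$F=f\,y_1\cdots y_m+\sum_{n\le m}f_n\prod_{j\le M,\ j\ne n}y_j\ \in J.$$
For each $n\le M$, one displayed term is a unit in $G_n$, and all the others are divisible by $y_n$. So $F$ is a unit in these $G_n$. In particular $F\ne0$, so it is also a unit in $G_n$ for $n>M$. Thus $F\in G^\times$ and $J=G$.

It follows that every local ring of $G$ is a local ring of some $G_n$. Let $J\ne0$ be any ideal, and pick $0\ne f\in J$. Then $f$ is a unit in all but finitely many $G_n$. Since the $G_n$ are Noetherian, there is a finitely generated ideal $J'\subset J$ containing $f$ with $J'G_n=JG_n$ for all $n$. Hence $J'=J$, and $G$ is Noetherian. It is regular because the $G_n$ are. It is factorial because it is a localization of $k[X]$.

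A maximal ideal containing $y_n$ can remain proper only in $G_n$. So $G/y_nG\to G_n/y_nG_n$ is an isomorphism at every maximal ideal.

The local rings of $G$ are essentially of finite type over fields. For excellence it therefore remains to show that every finite type $G$-algebra $G'$ has open regular locus. Write $G'=G\otimes_{k[X']}\Gamma$, with $X'\subset X$ finite and $\Gamma$ of finite type over $k[X']$. The map $\Gamma\to G'$ of Noetherian rings is a filtered colimit of smooth maps, so it is regular. The regular locus of $G'$ is thus the preimage of that of $\Gamma$, which is open. ∎

The ring $A(z)$ is a localization of $A[z]$, so it too is an excellent regular Noetherian unique factorization domain. The cardinality statement is clear. If $|k|<\aleph_\omega$, every faithfully flat algebra over $N$ or $A$ is descendable by (1).

**Parts (2) and (3).** Both maps are faithfully flat. By Lemma 5.1,
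$$A/y_nA=K_n[x_{n,1},\dots,x_{n,n}].$$
If $|k|\ge\aleph_\omega$, then (2), Lemma 2.1(b) and Proposition 3.1 show that both maps have exponent at least $n$, for every $n$.

**Part (1).** The substitution $\varphi\colon x\mapsto x+x^2$ is injective on $k[X]$ and commutes with setting any block $X_n$ to zero. So it preserves the complement of $\bigcup_n(X_n)$ and extends to $N$.

As an algebra over the source, the target is a localization of
$$N[U_x:x\in X]/(U_x^2+U_x-x)$$
in which every $1+2U_x$ is a unit. Hence $\varphi$ is ind-étale. By Lemma 5.1, each maximal ideal of $N$ lies in some $X_nN$. Since $\varphi(X_nN)\subset X_nN$, the map $\varphi$ is faithfully flat.

Assume $|k|\ge\aleph_\omega$ and fix $n\ge1$. Let $S$ be a transcendence basis of $k$ over its prime field $k_0$. Choose distinct $t_0,\dots,t_n\in S$, and let $S^\circ$ be their complement. Form $\mathcal H_1,\dots,\mathcal H_n$ over $N$ with
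$$y=y_n,\qquad x_i=x_{n,i}/t_i.$$
In the target, $u=x_{n,i}$ satisfies $u^2+u=\varphi(t_ix_i)$. For $a\in S^\circ$, the polynomial $1+u+a\varphi(y)$ has constant term $1$, so it is a unit. By (4), each $\mathcal H_i$ is solvable in the target.

Put $L=k_0(X\setminus X_n)$ and $P=L[y,x_1,\dots,x_n]_{(y,x_1,\dots,x_n)}$. The set $S$ is algebraically independent over $P$, and $P(S)=L(S)[X_n]_{(X_n)}$. Since $K_n$ is algebraic over $L(S)$,
$$N_n=P(S)\otimes_{L(S)}K_n.$$
So $P(S)\to N_n$ has a linear retraction.

If $\mathcal H_1\otimes\dots\otimes\mathcal H_n$ were solvable in the source $N$, it would be solvable in $N_n$, and by transfer in $P(S)$. Its product with $\mathcal H_0$ would then be solvable in $P(S)$ too, contradicting Proposition 4.1. By Lemma 2.2, $\varphi$ has exponent at least $n$. Since $n$ was arbitrary, $\varphi$ is not descendable. ∎

## 6. Proof of Theorem C

We combine Lemma 2.2 with Aoki's finite-difference argument [Ao, §2.2].

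Let $|S|=\aleph_{n-1}$ and $\Omega=S\times\{0,1\}$. Let $R_1$ be the ring of functions $\Omega\to\mathbb F_p$ that are constant outside a finite set. Let $\chi(s,\varepsilon)=\varepsilon$ and $B_1=R_1+R_1\chi$. Taking tensor products over $\mathbb F_p$, regard
$$R=R_1^{\otimes n}\subset B=B_1^{\otimes n}$$
as rings of functions on $\Omega^n$. They are $p$-Boolean, meaning that they have characteristic $p$ and satisfy $r^p=r$. Both have cardinality $\aleph_{n-1}$, and $B$ is finite over $R$. The inclusion is faithfully flat because $R$ is von Neumann regular. By (1), $e_R(B)\le n$.

For $\omega\in\Omega$, let $\delta_{i,\omega}\in R$ be the indicator function of the set where the $i$th coordinate is $\omega$. The system
$$\mathcal E_i:\qquad\delta_{i,\omega}T=\chi(\omega)\delta_{i,\omega}\qquad(\omega\in\Omega)$$
is solved in $B$ by $\chi\circ\mathrm{pr}_i$.

Suppose that the product system is solvable in $R$. Evaluate its equation indexed by $(\omega_1,\dots,\omega_n)$ at that same point. This gives
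$$\chi(\omega_1)\cdots\chi(\omega_n)=\sum_ih_i(\omega_1,\dots,\omega_n),$$
where, for fixed $\omega_{\ne i}$, the function $h_i$ is constant in $\omega_i$ outside a finite set.

Write $\omega_j=(s_j,\varepsilon_j)$. For fixed $s_{\ne i}$, there are only finitely many $s_i$ for which $h_i$ depends on $\varepsilon_i$. Lemma 2.3 gives $s_1,\dots,s_n$ for which every $h_i$ is independent of $\varepsilon_i$. The alternating sum over $\varepsilon\in\{0,1\}^n$ is then $0$ on the right and $\pm1$ on the left, a contradiction. By Lemma 2.2, $e_R(B)=n$. ∎
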